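\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks, citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{A short proof that constant scalar curvature K\"ahler metrics minimize the K-energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent ABSTRACT: We insert an exponential weight into Chen's
$\eps$-geodesic equation. One integration by parts then shows that
the K-energy is subharmonic along suitable smooth solutions, up to an
error $O(\eps)$. This gives a short proof that a K\"ahler metric of
constant scalar curvature is a global minimum of the K-energy, for any
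K\"ahler class and any automorphism group.
\end{abstract}

\section{Introduction}

Throughout, $(X,\omega)$ is a compact K\"ahler manifold of complex
dimension $n\ge1$. We write
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and
\[
\mathcal{K}=\{\phi\in C^\infty(X,\mathbb{R})\;;\;
\omega_\phi:=\omega+dd^c\phi>0\}.
\]
Every K\"ahler metric in $[\omega]$ is of the form $\omega_\phi$. Its
Ricci form is $\Ric(\omega_\phi)=-dd^c\log\omega_\phi^n$, and its
scalar curvature is
$S(\omega_\phi)=\tr_{\omega_\phi}\Ric(\omega_\phi)$. The volume
$V=\int_X\omega_\phi^n$ and the mean value $\underline{S}$ of
$S(\omega_\phi)$ depend only on $[\omega]$.

\begin{defn}[Mabuchi \cite{Ma1}]
The K-energy is the functional $\nu_\omega$ with
$\nu_\omega(\omega)=0$ whose derivative along every smooth path
$\phi_t$ in $\mathcal{K}$ is
\begin{equation}\label{first}
\frac{d}{dt}\nu_\omega(\omega_{\phi_t})
=-\frac1V\int_X\frac{d\phi_t}{dt}\,
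\bigl(S(\omega_{\phi_t})-\underline{S}\bigr)\,\omega_{\phi_t}^n .
\end{equation}
\end{defn}

The purpose of this note is to give a simple proof of the following
known result.

\begin{thm}\label{main}
If $\omega_\infty\in[\omega]$ is a K\"ahler metric of constant scalar
curvature, then
$\nu_\omega(\omega_\phi)\ge\nu_\omega(\omega_\infty)$ for all
$\phi\in\mathcal{K}$.
\end{thm}

For $[\omega]=c_1(L)$ with $L$ ample, this is the main theorem of
C.~Li \cite{Li}. The K\"ahler--Einstein case goes back to Bando and
Mabuchi \cite{Ba,BM}, and Chen \cite{Ch} treated the case
$c_1(X)\le0$. Two methods have been used to go further.

The first is finite dimensional approximation, which needs an integral
class. Donaldson \cite{Do2} used it when $\mathrm{Aut}(X,L)$ is
discrete, and the proofs of Chen--Sun \cite{CS} and Li \cite{Li} do
without this hypothesis. Li's proof, the shorter of the two, combines
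the Bergman kernel expansion, including its second coefficient and its
uniformity in the metric, with the convexity of the Chow norm.

The second uses weak geodesics in $\mathcal{K}$ and applies to all
classes. Chen and Tian \cite{CT} based their argument on a partial
regularity theory; see however \cite{RW}. Berman and Berndtsson
\cite{BB} deduced Theorem \ref{main} from the convexity of the
K-energy along weak geodesics. They proved this convexity using Chen's
Laplacian bound, a truncation of the entropy, and the asymptotics and
plurisubharmonic variation of local Bergman kernels.
Chen--Li--P\u{a}un \cite{CLP} replaced the Bergman kernels by
fiberwise Monge--Amp\`ere equations.

We return instead to Chen's argument for $c_1(X)\le0$. Here is the
idea. Along a path in $\mathcal{K}$ with geodesic curvature $c$, the
second derivative of the K-energy is at least
$-\frac1V\int_Xc\,(S-\underline{S})\,\omega_\phi^n$. Chen takes a path
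with $c\,\omega_\phi^n=\eps\,\omega^n$ and integrates by parts. This
leaves a term involving $\tr_{\omega_\phi}\Ric(\omega)$, which has the
good sign when $\Ric(\omega)\le0$. We choose a constant $A>0$ with
$\Ric(\omega)\le A\omega$ and solve
\[
c\,\omega_\phi^n=\eps\,e^{-A\phi}\,\omega^n .
\]
The weight replaces $\Ric(\omega)$ by the nonpositive form
$\Ric(\omega)-A\omega$. The price is an extra term $A\omega_\phi$,
which is harmless because its trace is the constant $nA$.

The weight is borrowed from \cite{BB}, where the volume form
$e^{-A\phi}\omega^n$ serves to truncate the entropy. In \cite{CLP}
(see also \cite{LL}) the truncated functional is shown to be almost
convex along Chen's $\eps$-geodesics, by means of the uniform
Laplacian bound. The step which appears to be new is to put the weight
into the equation and leave the functional alone.

The only substantial result we quote is the solvability of the
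nondegenerate Dirichlet problem for the complex Monge--Amp\`ere
equation (Proposition \ref{dirichlet}). This is a general theorem of
elliptic theory, of the kind from which the second method also starts;
see Remark \ref{fixed}. We use only the existence of a smooth solution
for each fixed $\eps$. We need no derivative estimate uniform in
$\eps$, no weak geodesic and no Bergman kernel, and the only limit is
taken in an inequality between real numbers.

\section{Notations and preliminaries}

\subsection{Families of potentials over a cylinder}

Let $\Sigma=[0,1]\times\mathbb{R}/\mathbb{Z}$, with real coordinates
$(t,s)$ and holomorphic coordinate $\tau=\frac12(t+\sqrt{-1}\,s)$.
Thus $\partial_\tau\partial_{\bar\tau}=\partial_t^2+\partial_s^2$.
Functions on $X\times\Sigma$ are always smooth up to the boundary.

A \emph{family} is a real function $\Phi$ on $X\times\Sigma$ whose
restriction to each slice $X\times\{\tau\}$ belongs to $\mathcal{K}$.
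We denote the metric on the slice by
$\omega_\Phi=\frac{\sqrt{-1}}{2\pi}g_{j\bar k}\,dz^j\wedge d\bar z^k$.
Norms, covariant derivatives, the Laplacian
$\triangle=g^{j\bar k}\partial_j\partial_{\bar k}$ and the scalar
curvature $S$ refer to this metric. Put
\[
c=c(\Phi)=\partial_\tau\partial_{\bar\tau}\Phi-|\partial v|^2,
\qquad\text{where } v=\partial_{\bar\tau}\Phi,\quad
|\partial v|^2=g^{j\bar k}v_j\overline{v_k}.
\]
Following Semmes \cite{Se} and Donaldson \cite{Do1}, we also consider
the form $\Omega_\Phi=\omega+dd^c\Phi$ on $X\times\Sigma$, where now
$dd^c$ acts on all $n+1$ variables. In the matrix of $\Omega_\Phi$,
the Schur complement of the block $(g_{j\bar k})$ is $c$. Hence
$\Omega_\Phi>0$ if and only if $c>0$, and in this case we call $\Phi$
\emph{admissible}. For the same reason, with
$\hat\omega=\omega+\frac{\sqrt{-1}}{2\pi}d\tau\wedge d\bar\tau$,
\[
\MA(\Phi):=\frac{\Omega_\Phi^{n+1}}{\hat\omega^{n+1}}
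=c\,\frac{\omega_\Phi^n}{\omega^n}.
\]

\subsection{The Dirichlet problem}

The next statement is Guan and Li's version, on manifolds, of the
theorems of Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS} and Guan
\cite{Gu}.

\begin{prop}[{\cite[Theorem 1.1]{GL}}]\label{dirichlet}
Let $(M,\hat\omega)$ be a compact Hermitian manifold of dimension
$m\ge2$ with nonempty smooth boundary. Let $\chi$ be a smooth real
$(1,1)$-form on $M$, and let $F\in C^\infty(M\times\mathbb{R})$ be
positive. Suppose that $\underline{u}\in C^\infty(M)$ satisfies
\[
\chi+dd^c\underline{u}>0,\qquad
(\chi+dd^c\underline{u})^m\ge F(\cdot,\underline{u})\,\hat\omega^m .
\]
Then there is a function $u$, smooth up to the boundary and equal to
$\underline{u}$ on $\partial M$, such that
\[
\chi+dd^cu>0,\qquad (\chi+dd^cu)^m=F(\cdot,u)\,\hat\omega^m
\qquad\text{on } M.
\]
\end{prop}

We apply it with $M=X\times\Sigma$ and $\chi=\omega$. No monotonicity
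of $F$ in $u$ is assumed, and no uniqueness is asserted. This is why
we allow our families to depend on $s$. We also need the usual
comparison principle.

\begin{lem}\label{compare}
If $\Phi$ and $\Psi$ are admissible, agree on $X\times\partial\Sigma$,
and satisfy $\MA(\Phi)<\MA(\Psi)$ everywhere, then $\Phi\ge\Psi$.
\end{lem}
\begin{proof}
At an interior minimum of $\Phi-\Psi$ we would have
$\Omega_\Phi\ge\Omega_\Psi>0$, hence $\MA(\Phi)\ge\MA(\Psi)$. So the
minimum is attained on the boundary.
\end{proof}

\subsection{Second variation of the K-energy}

For a family $\Phi$, we regard $\nu=\nu_\omega(\omega_\Phi)$ as a
smooth function on $\Sigma$. The following is Mabuchi's classical
formula \cite{Ma2}, written for a complex parameter. We include the
computation.

\begin{prop}\label{second}
For any family $\Phi$, with $\nabla$ the $(1,0)$ covariant derivative
on the slices,
\[
V\,\partial_\tau\partial_{\bar\tau}\nu
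=\int_X|\nabla\nabla v|^2\,\omega_\Phi^n
-\int_Xc\,(S-\underline{S})\,\omega_\Phi^n .
\]
\end{prop}
\begin{proof}
Subscripts on $v$ and $S$ denote covariant derivatives in a unitary
frame, and repeated indices are summed. Since
$\partial_{\bar\tau}g_{j\bar k}=v_{j\bar k}$, we have
\[
\partial_{\bar\tau}\,\omega_\Phi^n=(\triangle v)\,\omega_\Phi^n,
\qquad
\partial_{\bar\tau}S=-\triangle^2v-R_{j\bar k}v_{k\bar j}
=-v_{jk\bar k\bar j}+S_{\bar j}v_j .
\]
The last equality follows by applying $\nabla_{\bar j}$ to the Ricci
identity $v_{jk\bar k}=(\triangle v)_j+R_{j\bar k}v_k$ and using the
Bianchi identity $\nabla_{\bar j}R_{j\bar k}=S_{\bar k}$. By
\eqref{first},
$V\partial_\tau\nu=-\int_X\bar v\,(S-\underline{S})\,\omega_\Phi^n$.
Therefore
\[
V\,\partial_\tau\partial_{\bar\tau}\nu
=\int_X\Bigl[\bar v\,v_{jk\bar k\bar j}
-(\partial_\tau\partial_{\bar\tau}\Phi)(S-\underline{S})
-\bar v\,\nabla_{\bar j}\bigl((S-\underline{S})v_j\bigr)\Bigr]
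\omega_\Phi^n .
\]
Integration by parts turns the first term into $|\nabla\nabla v|^2$
and the third into $+(S-\underline{S})|\partial v|^2$.
\end{proof}

\section{Proof of Theorem 1}

Fix $\phi_0,\phi_1\in\mathcal{K}$ and a constant $A>0$ such that
$\Ric(\omega)\le A\omega$.

\begin{lem}\label{exist}
There is a constant $B$ such that, for every sufficiently small
$\eps>0$, there is an admissible family $\Phi\ge-B$ with
$\Phi|_{t=0}=\phi_0$, $\Phi|_{t=1}=\phi_1$ and
\begin{equation}\label{weighted}
c\,\omega_\Phi^n=\eps\,e^{-A\Phi}\,\omega^n .
\end{equation}
\end{lem}
\begin{proof}
Let $\underline{\Phi}=(1-t)\phi_0+t\phi_1-Nt(1-t)$. Its slice metrics
do not depend on $N$, and
$c(\underline{\Phi})=2N-|\partial(\phi_1-\phi_0)|^2$. Fix $N$ so large
that $\underline{\Phi}$ is admissible, and put
$B=-\min\underline{\Phi}$.

Choose a smooth bounded function $G:\mathbb{R}\to(0,\infty)$ with
$G(u)=e^{-Au}$ for $u\ge-B$. If
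$\eps\sup G<\min\MA(\underline{\Phi})$, Proposition \ref{dirichlet}
gives an admissible $\Phi$ with the same boundary values as
$\underline{\Phi}$ and
\[
\MA(\Phi)=\eps\,G(\Phi)<\MA(\underline{\Phi}).
\]
By Lemma \ref{compare}, $\Phi\ge\underline{\Phi}\ge-B$. Hence
$G(\Phi)=e^{-A\Phi}$, which gives \eqref{weighted}.
\end{proof}

\begin{lem}\label{key}
If an admissible family satisfies \eqref{weighted}, then on every
slice
\[
\int_Xc\,S\,\omega_\Phi^n\le nA\int_Xc\,\omega_\Phi^n .
\]
\end{lem}
\begin{proof}
Apply $dd^c\log$ to \eqref{weighted} on the slice. Since
$dd^c\Phi=\omega_\Phi-\omega$ there,
\[
\Ric(\omega_\Phi)=dd^c\log c+A\omega_\Phi+\bigl(\Ric(\omega)-A\omega\bigr)
\le dd^c\log c+A\omega_\Phi .
\]
Taking the trace gives $S\le\triangle\log c+nA$. Now multiply by
$c>0$, integrate, and use
\[
\int_Xc\,\triangle\log c\;\omega_\Phi^n
=-\int_X\frac{|\partial c|^2}{c}\,\omega_\Phi^n\le0 .\qedhere
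\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\phi_0$ with $\omega_{\phi_0}=\omega_\infty$, let
$\phi_1\in\mathcal{K}$ be arbitrary, and let $\Phi$ be given by Lemma
\ref{exist}. By Proposition \ref{second}, Lemma \ref{key} and
\eqref{weighted},
\[
\partial_\tau\partial_{\bar\tau}\nu
\ge-\frac{nA-\underline{S}}{V}\int_Xc\,\omega_\Phi^n
=-\eps\,\frac{nA-\underline{S}}{V}\int_Xe^{-A\Phi}\omega^n
\ge-C\eps ,
\]
where $C=|nA-\underline{S}|\,e^{AB}$ is independent of $\eps$. Since
$\nu$ is periodic in $s$, the smooth function
$f(t)=\int_0^1\nu(t,s)\,ds$ satisfies $f''\ge-C\eps$ on $[0,1]$.

On the circle $t=0$ the slice metric is $\omega_\infty$, so
$S=\underline{S}$ there, and \eqref{first} gives $f'(0)=0$. Hence
\[
\nu_\omega(\omega_{\phi_1})-\nu_\omega(\omega_\infty)
=f(1)-f(0)=\int_0^1(1-t)f''(t)\,dt\ge-\frac{C\eps}{2}.
\]
The left side does not depend on $\eps$, so it is nonnegative.
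\end{proof}

\begin{rem}\label{fixed}
The proof is complete, but we note that it does not depend in an
essential way on allowing $F$ to vary with $u$ in Proposition
\ref{dirichlet}. With a few more lines, one needs only the case of a
prescribed right side. This is the case used to construct weak
geodesics (\cite{Ch}; see also \cite[Theorem 12]{PSS}).

Fix $\delta\in(0,1)$ with $\delta AN\le12$. With the boundary values
of $\underline{\Phi}$, solve first
$\MA(\Psi)=\delta^{n+1}\MA(\underline{\Phi})$ and then
$\MA(\Phi)=\eps e^{-A\Psi}$, where $\eps$ is so small that
$\eps e^{-A\Psi}<\MA(\Psi)$. Lemma \ref{compare} gives
$\Phi\ge\Psi\ge(1-\delta)\Phi+\delta\underline{\Phi}$. Since $\Phi$ is
subharmonic in $\tau$, we also have
$\Phi\le(1-t)\phi_0+t\phi_1\le\underline{\Phi}+N/4$. Thus
$w=1+A(\Phi-\Psi)$ satisfies
\[
1\le w\le4,\qquad nA-\triangle w=A\,\tr_{\omega_\Phi}\omega_\Psi>0 .
\]
The computation in Lemma \ref{key} now gives
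\[
S\le\triangle\log c+nA-\triangle w
\le\triangle\log c-4\,\frac{\triangle w}{w}+4nA .
\]
Integrating by parts, as in the usual proof of Hardy's inequality,
\[
\int_Xc\Bigl(\triangle\log c-4\,\frac{\triangle w}{w}\Bigr)\omega_\Phi^n
=-\int_Xc\,\Bigl|\partial\log\frac{c}{w^2}\Bigr|^2\omega_\Phi^n\le0 .
\]
So the conclusion of Lemma \ref{key} holds with $4nA$ in place of
$nA$. As $\Psi$ is independent of $\eps$, we still have
$\int_Xc\,\omega_\Phi^n=O(\eps)$, and the proof ends as before.
\end{rem}

\end{document}
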